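\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\Hermn}{\mathrm{Herm}(n)}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Sums of random Hermitian matrices via Hermite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuijlaars and Rom\'an on the density
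of a sum of independent unitarily invariant random Hermitian matrices.
It uses neither Gelfand pairs nor the Harish-Chandra/Itzykson-Zuber formula.
The only step that is not classical Fourier analysis is a comparison of
degrees: by the Weyl integration formula, multiplication by the Vandermonde
determinant takes an invariant Hermite function of degree $d$ on the space of
matrices to a Hermite function of degree $d+n(n-1)/2$ in the eigenvalues.
The proof applies to arbitrary densities, and the
Harish-Chandra/Itzykson-Zuber formula comes out as a corollary.
\end{abstract}

\section{Introduction}

Harmonic analysis has become a standard tool for sums and products of
invariant random matrices. Following work of Kieburg and K\"osters
\cite{KK} on products, Kuijlaars and Rom\'an \cite{KR} showed that the
spherical transform of the Gelfand pair $(\Un\ltimes\Hermn,\Un)$ is
multiplicative under addition of independent unitarily invariant Hermitian
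matrices, and that it has a determinantal inverse. The Gelfand pair can be
avoided, because the spherical transform is a characteristic function. This
point of view is taken by Zuber \cite{Zub} for matrices with fixed spectra,
and in \cite{FKK,KZ} for matrices with a density.

In all of these works the determinant comes from the
Harish-Chandra/Itzykson-Zuber (HCIZ) formula \cite{HC,IZ}. Given that formula
the remaining argument is short, so this is where the difficulty lies.
Its proofs use, among other things, radial parts of differential operators,
the heat equation, symplectic localization, characters, or induction on the
rank; see the survey \cite{McS}. The purpose of this note is to obtain the
theorem of \cite{KR} directly, with a comparison of degrees of polynomials in
place of the HCIZ formula and its proof.

We first fix the notation. The space $\Hermn$ of Hermitian $n\times n$
matrices carries the measure
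$dX=\prod_j dX_{jj}\prod_{j<k}d\Re X_{jk}\,d\Im X_{jk}$.
A Borel function $f$ on $\Hermn$ is called \emph{invariant} if
$f(UXU^*)=f(X)$ for all $X\in\Hermn$ and $U\in\Un$. We then write
$f(x)=f(\diag(x))$ for $x\in\R^n$, which is a symmetric function of $x$.
The Vandermonde determinant and its degree are denoted by
\[
 \Delta_n(x)=\prod_{j<k}(x_k-x_j),\qquad N=\frac{n(n-1)}2 .
\]
The one fact about matrix integrals that we use is the change of variables to
eigenvalues, that is, the Weyl integration formula \cite[Section 4.1]{AGZ}.
For invariant $f$, nonnegative or integrable, it reads
\begin{equation}\label{eq:Weyl}
 \int_{\Hermn} f(X)\,dX=c_n\int_{\R^n}f(x)\,\Delta_n(x)^2\,dx,
 \qquad c_n=\frac{\pi^N}{\prod_{j=1}^n j!}.
\end{equation}
For $s\in\R^n$ and $S=\diag(s)$, the spherical function and the spherical
transform of an integrable invariant function $f$ are defined by
\begin{equation}\label{eq:def}
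 \varphi_s(X)=\int_{\Un}e^{i\Tr(SUXU^*)}\,dU,\qquad
 \widehat f(s)=\int_{\Hermn}f(X)\,\varphi_s(-X)\,dX,
\end{equation}
where $dU$ is the Haar probability measure. Since $f$ and $dX$ are invariant,
Fubini's theorem removes the average over $U$:
\begin{equation}\label{eq:char}
 \widehat f(s)=\int_{\Hermn}f(X)\,e^{-i\Tr(SX)}\,dX .
\end{equation}

We can now state the result to be proved.

\begin{theorem}[Kuijlaars and Rom\'an {\cite[Theorem 1.1]{KR}}]\label{thm:main}
Let $X$ and $Y$ be independent random matrices in $\Hermn$ with invariant
densities $f_X$ and $f_Y$, and let $f_{X+Y}$ be the invariant density of
$X+Y$. Then
\begin{equation}\label{eq:product}
 \widehat f_{X+Y}=\widehat f_X\cdot\widehat f_Y,
\end{equation}
and, for almost every $x\in\R^n$,
\begin{equation}\label{eq:inverse}
 f_{X+Y}(x)=\frac{(\pi i)^{-N}}{(2\pi)^n\,n!\,\Delta_n(x)}
 \int_{\R^n}\widehat f_X(s)\,\widehat f_Y(s)\,
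 \det\left[e^{is_jx_k}\right]_{j,k=1}^n\Delta_n(s)\,ds .
\end{equation}
\end{theorem}

Nothing further is assumed about the densities. Already for $n=1$ the integral
in \eqref{eq:inverse} may therefore fail to converge absolutely, and its
meaning is left implicit in \cite{KR}. As in \cite{KZ}, we insert a factor
$e^{-\varepsilon|s|^2/2}$ and let $\varepsilon\to0+$. By dominated convergence
this gives the Lebesgue integral whenever the latter exists. The proof shows
that \eqref{eq:inverse} holds at every $x$ with distinct coordinates for which
$\diag(x)$ is a Lebesgue point of $f_{X+Y}$, for example a point of continuity.

The idea is that the Fourier transform of a Euclidean space is determined by
two things: the $L^2$ inner product, and the degree of a polynomial. The map
$f\mapsto\Delta_nf$ preserves the first up to a constant, by \eqref{eq:Weyl},
and it shifts the second by $N$. So it must intertwine the Fourier transforms
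of $\Hermn$ and $\R^n$, up to the factor $(-i)^N$.

Section 2 makes this precise and contains the whole proof of
Theorem \ref{thm:main}. Section 3 is not needed for the theorem. There we
deduce the HCIZ formula and the determinantal expression for $\widehat f$ used
in \cite{KR}, and we discuss other modes of convergence in \eqref{eq:inverse}.

\begin{remark}
The intertwining relation (Proposition \ref{prop:FT}) goes back to
Harish-Chandra \cite{HC} and was extended by Rossmann \cite{Ros}. The idea of
proving it with the harmonic oscillator is found in Vergne \cite{Ver}. That
approach relies on the action of the Laplacian on invariant functions, as does
the general criterion of Strichartz \cite{Str}. Lemma \ref{lem:degree} is also
known in substance, as the free fermion description of one-matrix quantum
mechanics \cite{BIPZ} and in the theory of Hermite polynomials of matrix
argument \cite{BF,AB}. The closest recent work is by Miglioli \cite{Mig}, who
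shows that the HCIZ formula is equivalent to the unitarity of a multiple of
$f\mapsto\Delta_nf$ between Segal-Bargmann spaces. He obtains this unitarity
from Harish-Chandra's formula for invariant differential operators, or from
the orthogonality of Schur functions on complex matrices. What we add is the
observation that the real Weyl formula and the degree are enough, so that no
Laplacian, no characters and no complex matrices are needed. We are not aware
of an earlier derivation along these lines.
\end{remark}

\section{Hermite functions}

\subsection{Hermite functions on a Euclidean space}

Let $E$ be a Euclidean space of dimension $m$, and let $dv$ be Lebesgue
measure in orthonormal coordinates. The Fourier transform
\[
 (\cF_Ef)(w)=(2\pi)^{-m/2}\int_E f(v)\,e^{-i\langle v,w\rangle}\,dv
\]
extends to a unitary operator on $L^2(E)$. Put $g(v)=e^{-|v|^2/2}$, and let
$\cP_d(E)$ be the space of functions $Pg$, where $P$ is a complex polynomial of
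degree at most $d$, with $\cP_{-1}(E)=\{0\}$. Let $\cH_d(E)$ be the orthogonal
complement of $\cP_{d-1}(E)$ in $\cP_d(E)$. It is classical that
\begin{equation}\label{eq:Hermite}
 L^2(E)=\bigoplus_{d=0}^\infty\cH_d(E),\qquad
 \cF_E\psi=(-i)^d\psi\quad\text{for }\psi\in\cH_d(E).
\end{equation}
Indeed, the Hermite functions $h_k$ form an orthonormal basis of $L^2(\R)$,
each $h_k$ is $g$ times a polynomial of degree $k$, and
$\cF_\R h_k=(-i)^kh_k$, see \cite[Chapter I]{Wie}. The products
$h_{k_1}(v_1)\cdots h_{k_m}(v_m)$ with $\sum k_j\le d$ are then an orthonormal
basis of $\cP_d(E)$, so those with $\sum k_j=d$ span $\cH_d(E)$.

\subsection{From matrices to eigenvalues}

We use \eqref{eq:Hermite} for $\R^n$, and for $\Hermn$ with the inner product
$\Tr(AB)$. The Gaussian $g$ of $\Hermn$ restricts on diagonal matrices to the
Gaussian $g$ of $\R^n$. The space $\Hermn$ has dimension $n+2N$ and its
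Euclidean measure is $2^NdX$. Hence, by \eqref{eq:char}, an integrable
invariant function $f$ satisfies
\begin{equation}\label{eq:norm}
 (\cF_{\Hermn}f)(\diag(s))=(2\pi)^{-n/2}\,\pi^{-N}\,\widehat f(s).
\end{equation}

\begin{lemma}\label{lem:degree}
If $\psi\in\cH_d(\Hermn)$ is invariant, then $\Delta_n\psi\in\cH_{d+N}(\R^n)$.
\end{lemma}

\begin{proof}
Clearly $\Delta_n\psi\in\cP_{d+N}(\R^n)$. We have to show that
$\int_{\R^n}\Delta_n\psi\,q\,g\,dx=0$ for every polynomial $q$ of degree less
than $d+N$. As $\Delta_n\psi g$ is antisymmetric, we may replace $q$ by its
antisymmetrization. Then $q=\Delta_nr$, where $r$ is zero or a symmetric
polynomial of degree less than $d$. Write $r$ as a linear combination of
products of power sums $\sum_jx_j^k$, each product of degree less than $d$, and
replace $\sum_jx_j^k$ by $\Tr X^k$. This extends $r$ to an invariant polynomial
$R$ on $\Hermn$ with $Rg\in\cP_{d-1}(\Hermn)$. By \eqref{eq:Weyl},
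\[
 c_n\int_{\R^n}\Delta_n\psi\,q\,g\,dx
 =c_n\int_{\R^n}\psi\,r\,g\,\Delta_n^2\,dx
 =\int_{\Hermn}\psi\,R\,g\,dX=0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:FT}
If $f\in L^1(\Hermn)\cap L^2(\Hermn)$ is invariant, then
$\Delta_nf\in L^2(\R^n)$ and
\begin{equation}\label{eq:FT}
 \cF_{\R^n}(\Delta_nf)=(2\pi)^{-n/2}\,(\pi i)^{-N}\,\Delta_n\widehat f .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Hermite} we have $L^2$ expansions
\[
 f=\sum_d\psi_d,\qquad \cF_{\Hermn}f=\sum_d(-i)^d\psi_d,\qquad
 \psi_d\in\cH_d(\Hermn).
\]
Conjugation by a unitary matrix is a linear isometry of $\Hermn$, so it
preserves each $\cH_d(\Hermn)$ and commutes with $\cF_{\Hermn}$. Thus every
$\psi_d$ is invariant, and so is $\cF_{\Hermn}f$. By \eqref{eq:Weyl}, the map
$h\mapsto\Delta_nh$ from invariant functions in $L^2(\Hermn)$ to $L^2(\R^n)$ is
a constant multiple of an isometry, so it can be applied to both series term
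by term. Lemma \ref{lem:degree} and \eqref{eq:Hermite} now give
\[
 \cF_{\R^n}(\Delta_nf)=\sum_d(-i)^{d+N}\Delta_n\psi_d
 =(-i)^N\Delta_n\,\cF_{\Hermn}f,
\]
which is \eqref{eq:FT} because of \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $f=f_{X+Y}=f_X*f_Y$. By \eqref{eq:char} and independence,
\[
 \widehat f(s)=\mathbb E\,e^{-i\Tr S(X+Y)}
 =\mathbb E\,e^{-i\Tr SX}\cdot\mathbb E\,e^{-i\Tr SY}
 =\widehat f_X(s)\,\widehat f_Y(s),
\]
which is \eqref{eq:product}.

For $\varepsilon>0$, let $f_\varepsilon$ be the convolution of $f$ with the
probability density on $\Hermn$ proportional to $e^{-\Tr A^2/(2\varepsilon)}$.
Then $f_\varepsilon$ is invariant, continuous, bounded and integrable, and
$\widehat f_\varepsilon(s)=\widehat f(s)\,e^{-\varepsilon|s|^2/2}$. So
Proposition \ref{prop:FT} applies to $f_\varepsilon$, and the right-hand side
of \eqref{eq:FT} is integrable since $|\widehat f|\le1$. Fourier inversion on
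$\R^n$ yields
\begin{equation}\label{eq:eps}
 \Delta_n(x)f_\varepsilon(x)=\frac{(\pi i)^{-N}}{(2\pi)^n}
 \int_{\R^n}\widehat f_X(s)\,\widehat f_Y(s)\,e^{-\varepsilon|s|^2/2}\,
 e^{is\cdot x}\,\Delta_n(s)\,ds .
\end{equation}
This holds for every $x$, as both sides are continuous. The factor multiplying
$e^{is\cdot x}$ is antisymmetric in $s$, so we may replace $e^{is\cdot x}$ by
its antisymmetrization $\frac1{n!}\det[e^{is_jx_k}]_{j,k=1}^n$.

As $\varepsilon\to0+$, the Gaussian means $f_\varepsilon$ converge to $f$ in
$L^1(\Hermn)$ and at every Lebesgue point of $f$
\cite[Chapter I, Section 1]{SW}. This gives \eqref{eq:inverse} whenever
$\Delta_n(x)\neq0$ and $\diag(x)$ is a Lebesgue point. The matrices that are
not Lebesgue points form an invariant null set, so by \eqref{eq:Weyl} only a
null set of $x\in\R^n$ is excluded. \qed

\begin{remark}
The value of $c_n$ played no role. What mattered is that the weight in
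\eqref{eq:Weyl} is the square of a polynomial. For real symmetric matrices the
weight is $|\Delta_n|$, and the argument breaks down at Lemma \ref{lem:degree}.
\end{remark}

\section{More on the spherical transform}

\subsection{The Harish-Chandra/Itzykson-Zuber formula}

The formula on which the earlier proofs are based is now a consequence.

\begin{corollary}[\cite{HC,IZ}]\label{cor:HCIZ}
If $\Delta_n(s)\Delta_n(x)\neq0$, then
\begin{equation}\label{eq:HCIZ}
 \varphi_s(x)=\left(\prod_{j=0}^{n-1}j!\right)
 \frac{\det\left[e^{is_jx_k}\right]_{j,k=1}^n}{i^N\Delta_n(s)\Delta_n(x)} .
\end{equation}
Moreover, for every integrable invariant function $f$ and every $s\in\R^n$,
\begin{equation}\label{eq:fhat}
 \Delta_n(s)\,\widehat f(s)=\frac{(\pi i)^N}{n!}
 \int_{\R^n}f(x)\,\det\left[e^{-is_jx_k}\right]_{j,k=1}^n\Delta_n(x)\,dx .
\end{equation}
\end{corollary}

\begin{proof}
First let $f$ be a continuous symmetric function of compact support on $\R^n$,
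viewed as an invariant function on $\Hermn$. Both sides of \eqref{eq:FT} are
then continuous, and antisymmetrizing the exponential gives \eqref{eq:fhat}.
On the other hand, by \eqref{eq:def} and \eqref{eq:Weyl},
\begin{equation}\label{eq:fhat2}
 \widehat f(s)=c_n\int_{\R^n}f(x)\,\varphi_s(-x)\,\Delta_n(x)^2\,dx .
\end{equation}
The kernels in \eqref{eq:fhat} and \eqref{eq:fhat2} are continuous and
symmetric in $x$, and $f$ is arbitrary. Therefore
\[
 c_n\,\Delta_n(s)\,\varphi_s(-x)\,\Delta_n(x)^2
 =\frac{(\pi i)^N}{n!}\det\left[e^{-is_jx_k}\right]_{j,k=1}^n\Delta_n(x).
\]
Replacing $x$ by $-x$ gives \eqref{eq:HCIZ}. Since \eqref{eq:fhat2} holds for
every integrable invariant $f$, the same identity gives \eqref{eq:fhat} in
general.
\end{proof}

\subsection{Convergence of the inversion integral}

Some interpretation of the integral in \eqref{eq:inverse} is unavoidable. For
$n=1$, let $X$ and $Y$ have the density $(\pi x)^{-1/2}e^{-x}$ on $x>0$. Then
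$\widehat f_X(s)\widehat f_Y(s)=(1+is)^{-1}$, which is not integrable.

If both $f_X$ and $f_Y$ belong to $L^2(\Hermn)$, the integral converges
absolutely. Indeed, $\Delta_n\widehat f_X$ and $\Delta_n\widehat f_Y$ are in
$L^2(\R^n)$ by Proposition \ref{prop:FT}, while \eqref{eq:HCIZ} and
$|\varphi_s|\le1$ bound the determinant by $|\Delta_n(s)\Delta_n(x)|$. In this
case $f_X*f_Y$ is continuous, so \eqref{eq:inverse} holds for this version of
the density at every $x$ with distinct coordinates.

If one of the two densities is in $L^2(\Hermn)$, then so is $f_{X+Y}$.
Proposition \ref{prop:FT} then applies to $f_{X+Y}$ itself, and
\eqref{eq:inverse}, multiplied by $\Delta_n(x)$, holds in the sense of the
Fourier transform on $L^2(\R^n)$.

For arbitrary densities, \eqref{eq:Weyl} turns the convergence
$f_\varepsilon\to f_{X+Y}$ in $L^1(\Hermn)$ into the convergence
$\Delta_n^2f_\varepsilon\to\Delta_n^2f_{X+Y}$ in $L^1(\R^n)$. Multiplying
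\eqref{eq:eps} by $c_n\Delta_n(x)$ and letting $\varepsilon\to0+$, we find that
the joint density of the eigenvalues of $X+Y$ equals
\[
 \frac{i^{-N}}{(2\pi)^{n/2}\prod_{j=1}^nj!}\;
 \Delta_n\cdot\cF_{\R^n}^{-1}\bigl(\Delta_n\widehat f_X\widehat f_Y\bigr)
\]
in the sense of tempered distributions.

\end{document}
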